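\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\xH}{\mathbf{H}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\dof}{\mathsf{DoF}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}
\title{Which Constant $K$-User MIMO Interference Channels Have
$KMN/(M+N)$ Degrees of Freedom?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ghasemi, Motahari and Khandani proved that almost every constant real
$K$-user $M\times N$ Gaussian interference channel has $KMN/(M+N)$ degrees
of freedom (DoF) when $K\ge (M+N)/\gcd(M,N)$. We replace ``almost every''
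by a necessary and sufficient algebraic condition. If the cross links are
stable, the DoF is at most $KMN/(M+N)$, and equality holds exactly when no
direct link compresses, by a factor greater than $(M+N)/N$, a subspace
that can be defined from the cross links. Stability holds outside a proper
algebraic set whenever $(K-1)MN>M^2+N^2$. A weighted condition handles
direct sums of stable channels with full-rank cross links. In the same
range of parameters, the channels that fall short of $KMN/(M+N)$ form a
dense set. Its Hausdorff codimension is exactly $\min(M,N)$ if $M$ and $N$
are coprime, and exactly $\min(M,N)+1$ otherwise.
\end{abstract}

\section{Introduction}
\IEEEPARstart{I}{nterference} limits the rates of users who share a
wireless medium, and at high power its cost is measured by the degrees of
freedom (DoF). Interference alignment lowers this cost by making unwanted
signals overlap at each receiver. When the channel does not vary, the
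possibility of alignment depends on the arithmetic of the channel gains.
Results for constant channels are therefore usually stated for almost all
gains, and they say nothing about a given channel.

For the single-antenna $K$-user interference channel (IC), Cadambe and
Jafar \cite{CJ} achieved $K/2$ DoF with time-varying gains. Motahari
\emph{et al.} \cite{MOMK} did so for almost all constant gains. Etkin and
Ordentlich \cite{EO} showed that there are true exceptions: for $K\ge3$,
nonzero rational gains give fewer than $K/2$ DoF. Wu, Shamai and Verd\'u
\cite{WSV} expressed the DoF through information dimension. Stotz and
B\"olcskei extended this formula to vector channels \cite{SBv} and found
an explicit sufficient condition for $K/2$ DoF \cite{SBe}. G\"ul
\emph{et al.} \cite{Gul} gave an injectivity condition for $1/2$ DoF per
user, which is sufficient for all single-antenna channels and necessary
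for almost all of them.

For $M$ transmit and $N$ receive antennas, Gou and Jafar \cite{GJ} settled
the time-varying channel with an integer antenna ratio. Ghasemi, Motahari
and Khandani \cite{GMK} achieved $KMN/(M+N)$ DoF on almost all constant
channels, and proved this optimal for $K\ge K_u=(M+N)/\gcd(M,N)$.
Zamanighomi and Wang \cite{ZW} developed real alignment with joint
processing of the receive antennas. Wang, Gou and Jafar \cite{WGJ} found
the spatially normalized DoF for three users. Wang, Sun and Jafar
\cite{WSJ} conjectured that $KMN/(M+N)$ is optimal in most of the regime
$(K-1)MN>M^2+N^2$. They, and Liu and Yang \cite{LY}, established this for
families of antenna ratios. These results all concern generic channels.

In this paper we strengthen the theorem of \cite{GMK} in two ways. First,
under a stability hypothesis on the cross links and no hypothesis on the
direct links, we determine exactly which channels have $KMN/(M+N)$ DoF.
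Second, we compute the Hausdorff dimension of the set of all channels that
have fewer. The main step is a rigidity lemma. It shows that, for codes
attaining the bound, a whole family of entropies is forced to be
proportional to the dimensions of subspaces.

Several tools come from elsewhere. Our upper bound rests on a high-power
form of the inequality of Anantharam, Jog and Nair \cite{AJN}. We derive
it from the Harder--Narasimhan filtration of a supermodular function,
which is also used in \cite{BS}. Exact equality in that inequality is
characterized in \cite{ACZ}, whereas we need equality up to $o(\log P)$
per symbol. For this we use a doubling argument of the kind found in
\cite{AJN,GGMT}. Stability is King's notion \cite{King}, and our definable
subspaces are the positive-primitive definable subgroups of module theory
\cite{Prest}. Over $\Q$, the obstructions that we find are the
constraining pencils that Aka \emph{et al.} \cite{ABRS} introduced in
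Diophantine approximation.

Section \ref{sec:model} gives the model and Section \ref{sec:main} the
results. Necessity is proved in Section \ref{sec:conv} and sufficiency in
Section \ref{sec:ach}. Section \ref{sec:exc} treats the exceptional set,
and Section \ref{sec:end} concludes.

\textbf{Notation}: We write
\[
d^\star=\frac{KMN}{M+N},\qquad \beta=\frac{\max(M,N)}{\min(M,N)},\qquad
g=\gcd(M,N).
\]
Subspaces and dimensions are real unless stated otherwise. For a field
$F\subset\R$, a subspace is \emph{$F$-rational} if it is spanned by
vectors with entries in $F$. The floor $\fl{\cdot}$ acts entrywise.

\section{System Model}\label{sec:model}
There are $K\ge2$ users with independent messages. Transmitter $j$ sends
vectors in $V_j=\R^M$ with average power at most $P$. Receiver $k$
observes, in $W_k=\R^N$,
\[
Y_k=\sum_{j=1}^K\xH^{[kj]}X_j+Z_k ,
\]
where the noise is i.i.d.\ standard Gaussian. The real matrices
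$\xH^{[kj]}$ are constant and known everywhere. With $C_\Sigma(P)$ the sum
capacity, let
\[
\dof=\limsup_{P\to\infty}\frac{C_\Sigma(P)}{\frac12\log P}.
\]
All our lower bounds also hold for the lower limit.

We call the $V_j$ and $W_k$ \emph{node spaces}, and put
$V=\bigoplus_jV_j$, $W=\bigoplus_kW_k$ and $\sX=V\oplus W$. The
\emph{cross channel} is the family $\mathbf C=(\xH^{[kj]})_{k\ne j}$.
Define $C_k:V\to W_k$ and $\Phi_k:V_k\times W_k\to W_k$ by
\[
C_kx=\sum_{j\ne k}\xH^{[kj]}x_j,\qquad \Phi_k(x,y)=\xH^{[kk]}x+y .
\]
For a \emph{product subspace} $U=\bigoplus_jU_j$, where $U_j\subset V_j$,
let
\[
\Delta(U)=\frac1N\sum_k\dim C_kU-\frac1M\dim U .
\]

\begin{definition}[Stability]
The cross channel is \emph{semistable} if $\Delta(U)\ge0$ for all product
subspaces $U$. Those with $\Delta(U)=0$ are then called \emph{critical}. A
semistable cross channel is \emph{stable} if only $0$ and $V$ are
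critical. It is \emph{polystable} if $V$ is a direct sum
$\bigoplus_\alpha V^\alpha$ of minimal nonzero critical subspaces. It is
\emph{absolutely stable} if it remains stable when complex subspaces are
allowed.
\end{definition}

\begin{definition}[Definable subspaces]
Take finitely many unknowns, each ranging over a node space. A \emph{term}
is an unknown, or $\xH^{[kj]}x$ with $k\ne j$ and $x$ an unknown in $V_j$.
An \emph{admissible equation} sets an integer combination of terms in the
same node space equal to zero. A subspace of a product of node spaces is
\emph{definable} if it is the projection, onto some of the unknowns, of
the solution set of finitely many admissible equations.
\end{definition}

The direct matrices play no part in either definition. Sums,
intersections, products and projections of definable subspaces are
definable. If the cross gains lie in a field $F$, every definable subspace
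is $F$-rational.

For a semistable channel, $\Delta(V)\ge0$ forces every $C_k$ to be onto.
If $V=\bigoplus_iU^i$ with all $U^i$ critical, then
$\sum_{i,k}\dim C_kU^i=KN$, and so
\begin{equation}\label{eq:split}
W_k=\bigoplus_iC_kU^i\quad\text{for all }k.
\end{equation}
The projections belonging to such a splitting commute with the cross
matrices. Hence every definable subspace splits in the same way.

For a polystable channel we fix the $V^\alpha$ and call
$\sX^\alpha=V^\alpha\oplus\bigoplus_kC_kV^\alpha$ a \emph{block}. A
definable $T$ is the direct sum of its components $T^\alpha$ in the
blocks. For weights $\delta=(\delta_\alpha)$ we set
\[
\dim_\delta T=\sum_\alpha\delta_\alpha\dim T^\alpha .
\]
This function is \emph{modular}:
$\dim_\delta(T+T')+\dim_\delta(T\cap T')=\dim_\delta T+\dim_\delta T'$.

\section{Main Results and Discussions}\label{sec:main}
\begin{theorem}\label{thm:stable}
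Let the cross channel be stable and the direct matrices arbitrary. Then
$\dof\le d^\star$, with equality if and only if
\begin{equation}\label{eq:crit}
\dim\Phi_k(T)\ge\frac{N}{M+N}\dim T
\end{equation}
for every $k$ and every definable $T\subset V_k\times W_k$.

If moreover $g=1$, there is a smallest field $F\subset\R$ that contains
all cross gains after a change of basis at each node. In such bases, the
definable subspaces of $V_k\times W_k$ are exactly the $F$-rational ones.
\end{theorem}

\begin{theorem}\label{thm:poly}
Let the cross channel be polystable, with all cross matrices of full rank.
Then $\dof\le d^\star$, with equality if and only if there are weights
$\delta_\alpha\ge0$ such that
\begin{equation}\label{eq:wcrit}
\dim_\delta V=d^\star\qquad\text{and}\qquad
\dim\Phi_k(T)\ge\dim_\delta T
\end{equation}
for every $k$ and every definable $T\subset V_k\times W_k$.
\end{theorem}

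A stable channel has one block, and then (\ref{eq:wcrit}) is the same as
(\ref{eq:crit}). We prove the two theorems together in Sections
\ref{sec:conv} and \ref{sec:ach}.

\begin{theorem}\label{thm:exc}
Let $(K-1)MN>M^2+N^2$, that is, $K>1+\beta+1/\beta$. Let
$\sE\subset\R^{K^2MN}$ be the set of all channels with $\dof<d^\star$.
\begin{enumerate}
\item Outside a proper algebraic set defined over $\Q$, the cross channel
is absolutely stable.
\item Every channel with rational gains and an absolutely stable cross
channel lies in $\sE$. In particular, $\sE$ is dense.
\item The Hausdorff dimension of $\sE$ is $K^2MN-\min(M,N)$ if $g=1$, and
$K^2MN-\min(M,N)-1$ if $g>1$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}See Section \ref{sec:exc}.\end{IEEEproof}

\begin{remark}
It follows that $\dof=d^\star$ almost everywhere throughout the regime
considered in \cite{WSJ}. This regime contains the range $K\ge K_u$ of
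\cite{GMK}, except when $K=\beta+1$, or $K=3$ and $M=N$. In those cases
Theorem \ref{thm:poly} applies outside a proper algebraic set. Indeed, if
$N=(K-1)M$, then generically $\Delta\equiv0$. If $M=(K-1)N$, the cross
links generically identify $V_j$ with $\bigoplus_{k\ne j}W_k$, and each
receive antenna gives a block. If $K=3$ and $M=N$, we normalize five cross
matrices to the identity and split the sixth into irreducible real
invariant subspaces.
\end{remark}

\begin{remark}\label{rem:simo}
Let $M=1$ and $K\ge N+2$, and let any $N$ cross vectors at each receiver
be linearly independent. If $U$ consists of $s$ transmitters, then
$\sum_k\dim C_kU$ is $s(K-1)$ for $s\le N$ and $KN$ for $s>N$. The cross
channel is therefore stable. Here (\ref{eq:crit}) fails exactly when a
proper $T$ contains the line $\ker\Phi_k$. So $\dof=KN/(N+1)$ if and only
if, in the bases of Theorem \ref{thm:stable}, the number $1$ and the $N$
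direct gains of each user are linearly independent over $F$.
\end{remark}

\begin{remark}
When the criterion fails we prove strict inequality, but we do not compute
the DoF. For cross channels outside Theorems \ref{thm:stable} and
\ref{thm:poly} we have only a sufficient condition (Corollary
\ref{cor:any}). In the range of Theorem \ref{thm:exc}, these cross
channels lie in an algebraic set of codimension at least
$((K-1)MN-M^2-N^2)/(2M)$. The dimension formula for $\sE$ does take them
into account.
\end{remark}

\section{Upper Bound and Necessity of the Criterion}\label{sec:conv}
Throughout this section the cross channel is semistable. We write
$S_k=\ker C_k$.

\subsection{The Entropy Profile of a Sequence of Codes}
Choose a sequence of codes with powers $P\to\infty$, block lengths $n$ and
vanishing error probabilities. We may assume that their rates, divided by
$\frac12\log P$, tend to numbers $d_k$ with $\sum_kd_k=\dof$. Let
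$X_j\in\R^{M\times n}$ be the random codewords. Constants in $O(n)$ do not
depend on the code or on $P$.

A \emph{transmit space} is a finite product
$\Omega=V_{j_1}\times\dots\times V_{j_m}$, with repetitions allowed. Let
$X_\Omega$ consist of independent copies of $X_{j_1},\dots,X_{j_m}$. Fix a
nonprincipal ultrafilter on the sequence. For a linear map $L$ on
$\Omega$, applied symbol by symbol, let $h(L)$ be the limit along this
ultrafilter of
\[
\frac{H(\fl{LX_\Omega})}{\frac n2\log P}.
\]
By the power constraint, each row of $L$ contributes at most
$\frac n2\log P+O(n)$ to the numerator. If $\ker L\subset\ker L'$, then
$L'=BL$ for some $B$. The entries of
$\fl{L'X_\Omega}-\fl{B\fl{LX_\Omega}}$ are bounded, so
\begin{equation}\label{eq:func}
H(\fl{L'X_\Omega}\mid\fl{LX_\Omega})=O(n).
\end{equation}
Thus $h(L)$ depends only on $\ker L$. For a subspace $E=\ker L$ define
$f(E)=h(\mathrm{id})-h(L)$. This function has three properties:
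\begin{itemize}
\item[(F1)] $f(0)=0$, and $0\le f(E)-f(E')\le\dim E-\dim E'$ for
$E'\subset E$.
\item[(F2)] It is supermodular: $f(E+E')+f(E\cap E')\ge f(E)+f(E')$.
\item[(F3)] It is unchanged by reordering factors, and
$f(E\times E')=f(E)+f(E')$ for subspaces of two transmit spaces.
\end{itemize}
For (F1), append $\dim E-\dim E'$ rows to a map with kernel $E$. Property
(F3) follows from independence. For (F2), let $A,A',A''$ be the quantized
outputs of maps with kernels $E,E',E+E'$. Then
$H(A,A'')+H(A',A'')\ge H(A,A')+H(A'')$. By (\ref{eq:func}), the left side
is $H(A)+H(A')+O(n)$.

For a signal $S\in\R^{N\times n}$ independent of the noise $Z$, we have
$I(S;S+Z)=H(\fl S)+O(n)$. Indeed, $I(S;S+Z\mid\fl S)=O(n)$ because
$S-\fl S$ is bounded. Also $H(\fl S\mid S+Z)=O(n)$, because the entries of
$\fl{S+Z}-\fl S$ have bounded second moments.

Put $\pi_kx=(x_k,C_kx)$ and $G_k=\Phi_k\pi_k$. Fano's inequality and
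$I(X_k;Y_k)=I(X;Y_k)-I(X;Y_k\mid X_k)$ give
\begin{equation}\label{eq:fano}
d_k\le h(G_k)-h(C_k)\le h(\pi_k)-h(C_k)=f(V_k).
\end{equation}
Define
\[
\sigma(f)=\frac1N\sum_k\bigl(f(V)-f(S_k)\bigr)-\frac1Mf(V).
\]
Summing (\ref{eq:fano}) over $k$ and using $h(G_k)\le N$, we obtain
\begin{equation}\label{eq:two}
\dof\le f(V),\qquad \dof\le KN-\frac NMf(V)-N\sigma(f).
\end{equation}

\subsection{The Upper Bound}
\begin{lemma}\label{lem:hn}
Let $f$ be a real, nondecreasing, supermodular function on the subspaces
of a finite-dimensional space $\Omega$, with $f(0)=0$. For
$E\subset\Omega$ and $t>0$, the function $f(E')-t\dim E'$ on subspaces
$E'\subset E$ has a maximizer $E(t)$ that contains all other maximizers.
It is nonincreasing in $t$, it is contained in $\Omega(t)$, and
\begin{equation}\label{eq:hn}
f(E)=\int_0^\infty\dim E(t)\,dt\le\int_0^\infty\dim(E\cap\Omega(t))\,dt .
\end{equation}
If $\Omega=\bigoplus_i\Omega_i$ and $f(\Omega)=\sum_if(\Omega_i)$, then
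$\Omega(t)=\bigoplus_i\Omega_i(t)$ for almost all $t$.
\end{lemma}
\begin{IEEEproof}See Appendix \ref{app:hn}.\end{IEEEproof}

A \emph{profile} is any function as in Lemma \ref{lem:hn} on $\Omega=V$
with $f(V)=\sum_jf(V_j)$. For a profile, $V(t)$ is a product subspace for
almost all $t$, and
\begin{equation}\label{eq:sigma}
\sigma(f)=\int_0^\infty\Delta(V(t))\,dt
+\frac1N\sum_k\left(\int_0^\infty\dim(S_k\cap V(t))\,dt-f(S_k)\right).
\end{equation}
Every term is nonnegative, so $\sigma(f)\ge0$. Now (\ref{eq:two}) gives
$\dof\le d^\star$. If $\dof=d^\star$, then (\ref{eq:two}) and
(\ref{eq:fano}) also give
\begin{equation}\label{eq:equal}
\sigma(f)=0,\qquad f(V)=d^\star,\qquad
f(\ker G_k)=f(\ker\pi_k)\quad\text{for all }k.
\end{equation}

\subsection{Rigidity of Optimal Codes}
Assume from now on that the channel is polystable. For a product subspace
$U$ and a transmit space $\Omega$ as above, write
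$U_\Omega=U_{j_1}\times\dots\times U_{j_m}$.

\begin{lemma}\label{lem:crit}
For each critical $U$ there is a set $I$ of blocks such that
$\dim(T\cap U_\Omega)=\sum_{\alpha\in I}\dim T^\alpha$ for all $\Omega$
and all definable $T\subset\Omega$. For critical $U'\subset U$, the sets
can be chosen with $I'\subset I$.
\end{lemma}
\begin{IEEEproof}
The function $\Delta$ is submodular and nonnegative. Hence sums and
intersections of critical subspaces are critical. Choose a maximal set $J$
such that $V^J=\bigoplus_{\alpha\in J}V^\alpha$ meets $U$ only in $0$. For
every $\alpha$, the critical subspace $(U+V^J)\cap V^\alpha$ is nonzero,
so it equals $V^\alpha$. Thus $V=U\oplus V^J$. By (\ref{eq:split}),
$T=(T\cap U_\Omega)\oplus\bigoplus_{\alpha\in J}T^\alpha$. Take $I$ to be
the complement of $J$. For $U'$, extend $J$ to a maximal set.
\end{IEEEproof}

Let $f$ be any profile with $\sigma(f)=0$. By (\ref{eq:sigma}), $V(t)$ is
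critical for almost all $t$. It takes finitely many values, and we apply
Lemma \ref{lem:crit} to each critical one. Let $\delta_\alpha$ be the
measure of the set of $t$ for which $\alpha\in I$. Then (\ref{eq:hn})
becomes
\begin{equation}\label{eq:dom}
f(T)\le\dim_\delta T\quad\text{for all definable }T\subset V.
\end{equation}
Call a definable $T$ \emph{tight} if equality holds. The left side is
supermodular and the right side is modular, so sums and intersections of
tight subspaces are tight. The $V_j$ are tight by Lemma \ref{lem:hn}, and
the $S_k$ are tight by (\ref{eq:sigma}). Let $\sL$ be the lattice that
they generate under sums and intersections. We have shown:
\begin{equation}\label{eq:mod}
\text{if }\sigma(f)=0,\text{ then on }\sL\text{ the function }f
\text{ is modular and }f(T)=\int_0^\infty\dim(T\cap V(t))\,dt .
\end{equation}

For the profile of the codes, (F3) gives $\Omega(t)=V(t)_\Omega$ for
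almost all $t$. So (\ref{eq:dom}), and the notion of tightness, extend to
every transmit space. Tightness is preserved by sums, intersections,
products and reordering of factors. It is also preserved by projection.
Indeed, if $T\subset\Omega\times\Omega'$ is tight and projects to
$\bar T\subset\Omega$, then $\bar T\times\Omega'=T+(0\times\Omega')$ is
tight, and (F3) applies.

The lattice $\sL$ need not contain all definable subspaces. The next lemma
reaches the others by showing that $X-X'$, with $X'$ an independent copy
of $X$, has the same normalized entropy as $X$.

\begin{lemma}[Rigidity]\label{lem:rigid}
Assume the hypotheses of Theorem \ref{thm:stable} or Theorem
\ref{thm:poly}. If the profile of the codes has $\sigma(f)=0$, then every
definable subspace of $V$ is tight.
\end{lemma}
\begin{IEEEproof}
\emph{Step 1: Blocks involve at least two transmitters.}
Suppose first that $N=(K-1)M$. Then $C_k$ is bijective on
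$\bigoplus_{j\ne k}V_j$. Every element of $\prod_jGL(V_j)$ therefore
extends to an automorphism of the cross channel, and so preserves
definable subspaces. A definable subspace of $V$ is then a sum of some of
the $V_j$, and is tight.

In all other cases we claim that no $V^\alpha$ lies in a single $V_j$.
This is clear for a stable channel. Suppose that the links have full rank
and $V^\alpha\subset V_j$. If $M\le N$, then
$\Delta(V^\alpha)=((K-1)/N-1/M)\dim V^\alpha\ne0$. If $M>N$, note that by
semistability the maps $\xH^{[kj]}$, $k\ne j$, have no common kernel.
Hence $\Delta(V^\alpha)\ge(1/N-1/M)\dim V^\alpha>0$. Both conclusions
contradict criticality.

\emph{Step 2: Doubling.}
For $E\subset V$ let $D_E=\{(x,x):x\in E\}\subset V\times V$, and put
\[
f_-(E)=f(D_E),\qquad f_+(E)=f(D_V+E\times E)-f(D_V).
\]
The maps $E\mapsto D_E$ and $E\mapsto D_V+E\times E$ preserve sums and
intersections. Together with (F3), this shows that $f_-$ and $f_+$ are
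profiles. Let $\varphi=f_++f_--2f$. Applying (F2) to $D_V$ and $E\times E$
gives $\varphi\ge0$. By (F3), $\varphi$ vanishes on $V$ and on each $V_j$.
Therefore
\[
0\le\sigma(f_+)+\sigma(f_-)=2\sigma(f)-\frac1N\sum_k\varphi(S_k)\le0 .
\]
So $\sigma(f_\pm)=0$ and $\varphi(S_k)=0$. By (\ref{eq:mod}), $\varphi$ is
modular on $\sL$. It is nonnegative and vanishes on the generators, so
\begin{equation}\label{eq:phi}
f_++f_-=2f\quad\text{on }\sL .
\end{equation}

Let $V^-(t)$ be the maximizer in Lemma \ref{lem:hn} for $f_-$. Apply that
lemma to $f$ and $D_V\subset V\times V$. It gives
$D_{V^-(t)}\subset V(t)\times V(t)$, and so $V^-(t)\subset V(t)$, for
almost all $t$. By (\ref{eq:mod}) and Lemma \ref{lem:crit}, there are
weights $\kappa_\alpha\ge0$ with
\begin{equation}\label{eq:kappa}
f-f_-=\dim_\kappa\quad\text{on }\sL .
\end{equation}

\emph{Step 3: The diagonal is tight.}
Fix $j\ne k$. Let $T_0=S_k\cap V_j$, and let
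$T_1=(S_k+\sum_{i\ne j}V_i)\cap V_j$ be the projection of $S_k$ to $V_j$.
Both belong to $\sL$. Consider
\[
R=\Bigl\{(x,x')\in V_j\times V_j:\ x+y\in S_k\text{ and }x'+y\in S_k
\text{ for some }y\in\textstyle\bigoplus_{i\ne j}V_i\Bigr\}.
\]
This subspace is obtained from $S_k$ by products, reordering, intersection
and projection, so it is tight. Since $R=D_{T_1}\oplus(T_0\times0)$, we
get $f(R)=f(T_1)+f(T_0)$. Inside $V\times V$ we have $R\cap D_V=D_{T_1}$
and $R+D_V=D_V+T_0\times T_0$. By (F2) and (\ref{eq:phi}),
\[
f(T_1)+f(T_0)\le f_-(T_1)+f_+(T_0)=f_-(T_1)+2f(T_0)-f_-(T_0).
\]
By (\ref{eq:kappa}), this says $\dim_\kappa T_1\le\dim_\kappa T_0$. As
$T_0\subset T_1$, it follows that $\kappa_\alpha=0$ whenever
$T_1^\alpha\ne T_0^\alpha$.

For each $\alpha$, this happens for some $j\ne k$. Otherwise every
$S_k\cap V^\alpha$ would be a product subspace, and we would have
$0=\Delta(V^\alpha)=\sum_j\Delta(V^\alpha\cap V_j)$. Each
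$V^\alpha\cap V_j$ would be critical, contrary to Step 1 and the
minimality of $V^\alpha$. Hence $\kappa=0$, and
\[
f(D_V)=f_-(V)=f(V)=\dim_\delta D_V .
\]

\emph{Step 4: All definable subspaces.}
The graph of addition $\{(x,x',x+x')\}\subset V^3$ is the sum of
$\{(x,0,x)\}$ and $\{(0,x',x')\}$. It is therefore tight by Step 3.

Take a system that defines a subspace of $V$. Regard each unknown in $V_j$
as an unknown in $V$ constrained to lie in $V_j$. Replace each unknown in
$W_k$ by $C_kx$ with a new unknown $x\in V$, which is possible because
$C_k$ is onto. Every equation now says that an integer combination of
unknowns is zero, or that it lies in some $S_k$. After adding auxiliary
unknowns, the system consists of conditions
\[
x=0,\qquad x\in V_j,\qquad x\in S_k,\qquad x=x',\qquad x+x'=x'',
\]
each involving distinct unknowns. Each condition defines a tight subspace.
Hence their intersection and its projections are tight.
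\end{IEEEproof}

\subsection{Proof of Necessity}
Suppose that $\dof=d^\star$. By (\ref{eq:equal}), Lemma \ref{lem:rigid}
applies and $\dim_\delta V=d^\star$. Let $T\subset V_k\times W_k$ be
definable. The map $\pi_k$ is onto and respects the blocks, and both
$\pi_k^{-1}T$ and $\ker\pi_k$ are definable. Also
$\pi_k^{-1}T\subset G_k^{-1}(\Phi_kT)$. Using Lemma \ref{lem:rigid}, then
(\ref{eq:equal}), then (F1), we get
\[
\dim_\delta T=f(\pi_k^{-1}T)-f(\ker\pi_k)
\le f\bigl(G_k^{-1}(\Phi_kT)\bigr)-f(\ker G_k)\le\dim\Phi_k(T).
\]
This is (\ref{eq:wcrit}).

\section{Achievability Scheme for Theorems \ref{thm:stable} and
\ref{thm:poly}}\label{sec:ach}
As in real alignment \cite{MOMK,GMK}, the symbols come from a finite set
that is nearly invariant under the cross links. We superpose $O(\log P)$
such symbols along random directions. Averaging over these directions
takes the place of the Khintchine--Groshev theorem, so no channel has to
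be discarded.

\subsection{Preliminaries on the Cross Algebra}
Let $p_j$ and $q_k$ be the projections of $\sX$ onto $V_j$ and $W_k$. We
regard each cross matrix as an endomorphism of $\sX$ that is zero on the
other node spaces. The \emph{cross algebra} $\sA$ is the set of
endomorphisms of $\sX$ whose graphs are definable. It is a $\Q$-algebra
containing the $p_j$, the $q_k$ and the cross matrices.

\begin{lemma}\label{lem:alg}
For a polystable channel, $\sA$ is a finite product of simple algebras
$\sA_i$, each of finite dimension over its center $F_i$. Every block is
$\sA$-invariant and has no proper nonzero $\sA$-invariant real subspace.
For an absolutely stable channel, $\sA$ spans $\End(\sX)$ over $\R$.
\end{lemma}
\begin{IEEEproof}See Appendix \ref{app:alg}.\end{IEEEproof}

We use three standard facts about such algebras. Every right ideal is
generated by an idempotent. Every idempotent is a sum of orthogonal
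primitive idempotents. The primitive idempotents of one $\sA_i$ are all
conjugate.

\subsection{Sketch of Proof for a $(4,1\times2)$ System}
Take four users with integer cross vectors as in Remark \ref{rem:simo},
and with direct vectors $\mathbf h=(\sqrt2,\sqrt3)^T$. Each user sends a
multiple of $\sum_{l\le m}a_l\xi_l$. The digits satisfy $0\le a_l<Q$, and
the Gaussian numbers $\xi_l$ are common to all users. A receiver sees
$\sum_l(a_l\mathbf h+\mathbf b_l)\xi_l$, where the $\mathbf b_l$ are
integer vectors of size $O(Q)$.

There are about $Q^{3m}$ differences of received points. If the
coefficients of a difference span the plane, it has length at most $\eta$
with probability $O(\eta^2)$. If they span a line, the probability is
$O(\eta)$. There are only about $Q^m$ differences of the second kind,
because $1,\sqrt2,\sqrt3$ are linearly independent over $\Q$. With
$\eta\approx P^{-1/2}$ we can thus take $Q^m\approx P^{1/3}$, which gives
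$2/3$ DoF per user.

\subsection{The General Scheme}
\begin{lemma}\label{lem:scheme}
Consider any channel. Let $\sA\subset\End(\sX)$ be any $\Q$-algebra that
contains the $p_j$, the $q_k$ and the cross matrices, and is a finite
product of simple algebras $\sA_i$ of finite dimension over their centers
$F_i$. Given $w_i\ge0$, put $\omega(e)=\sum_iw_i\dim_{F_i}e\sA_i$. Suppose
that
\[
\omega(e)\le\dim\Phi_k(e\sX)
\]
for every $k$ and every idempotent $e\in\sA$ with
$e\sX\subset V_k\oplus W_k$. Then the DoF tuple
$(\omega(p_1),\dots,\omega(p_K))$ is achievable.
\end{lemma}
\begin{IEEEproof}
Fix $0<\epsilon<1/2$. Only indices with $w_i>0$ are used.

\emph{Alphabets.} Choose an $F_i$-basis of $\sA_i$ that is a union of
bases of the $p_j\sA_i$ and $q_k\sA_i$. In this basis, left multiplication
by each cross matrix is a matrix over $F_i$. Let $\Gamma_r\subset F_i$ be
the additive group generated by the monomials of degree at most $r$ in the
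entries of these matrices. It is free abelian, and its rank is positive
and bounded by a polynomial in $r$. Hence, as in \cite[Lemma 1]{Gul},
there is an $r$ with
\[
\operatorname{rank}\Gamma_{r+1}\le(1+\epsilon/2)\operatorname{rank}\Gamma_r .
\]

Let $\Lambda_i$ be a box of side $Q$ in a basis of $\Gamma_r$. If
$a_j\in p_j\sA_i$ have coordinates in $\Lambda_i-\Lambda_i$, then the
coordinates of $a_k+\sum_{j\ne k}\xH^{[kj]}a_j$ lie in a box
$\Lambda_i'\subset\Gamma_{r+1}$ of side $O(Q)$. Fix $Q$ so large that
$0<\log|\Lambda_i'|\le(1+\epsilon)\log|\Lambda_i|$. None of these choices
depends on $P$.

\emph{Signals.} Let
\[
m_i=\left\lfloor\frac{(1-2\epsilon)w_i\log P}{2\log|\Lambda_i'|}
\right\rfloor ,
\]
and draw independent standard Gaussian vectors $\xi_{il}\in\sX$ for
$1\le l\le m_i$. User $j$ chooses elements $a_{jil}\in p_j\sA_i$ whose
coordinates are independent and uniform on $\Lambda_i$. It sends
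$X_j=\gamma\sum_{i,l}a_{jil}\xi_{il}\in V_j$. The noiseless output of
receiver $k$ is
\[
\gamma\sum_{i,l}\Phi_kb_{il}\xi_{il},\qquad
b_{il}=a_{kil}+\sum_{j\ne k}\xH^{[kj]}a_{jil}.
\]
The tuple $b$ determines the desired symbols, since $a_{kil}=p_kb_{il}$.

\emph{Minimum distance.} Let $c=(c_{il})\ne0$ be a difference of two
tuples $b$. Its entries have coordinates in the $\Lambda_i'$. So the set
$\mathcal C$ of values that they take has a bounded number of
possibilities, independent of $P$. Fix $\mathcal C$. It generates a right
ideal $e\sA$ with $e$ idempotent, and
$e\sX=\sum_{z\in\mathcal C}z\sX\subset V_k\oplus W_k$. Put
$s=\dim\Phi_k(e\sX)$. Then $s\ge\omega(e)>0$, so $s\ge1$.

The covariance of the Gaussian vector $\sum_{i,l}\Phi_kc_{il}\xi_{il}$
dominates $\sum_{z\in\mathcal C}(\Phi_kz)(\Phi_kz)^T$, which is a fixed
matrix of rank $s$. The vector therefore has length at most $\eta$ with
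probability $O(\eta^s)$.

Each $c_{il}$ lies in the $F_i$-subspace $e\sA_i$, whose elements are
determined by $\dim_{F_i}e\sA_i$ of their coordinates. The number of
tuples with value set $\mathcal C$ is therefore at most
\[
\prod_i|\Lambda_i'|^{m_i\dim_{F_i}e\sA_i}
\le P^{(1-2\epsilon)\omega(e)/2}\le P^{(1-2\epsilon)s/2}.
\]
Take $\eta=P^{-(1-\epsilon)/2}$. By the union bound, with probability
$1-O(P^{-\epsilon/2})$, distinct tuples $b$ give outputs more than
$\gamma\eta$ apart at every receiver. By Markov's inequality,
$\sum_{i,l}\|\xi_{il}\|=O(\log P)$ with probability at least $1/2$. For
large $P$, fix vectors $\xi_{il}$ with both properties.

\emph{Rates.} The power constraint allows $\gamma$ of order
$\sqrt P/\log P$, and then $\gamma\eta\to\infty$. Nearest-point decoding
recovers $b$ with vanishing error probability. By Fano's inequality,
\[
I(X_k;Y_k)\ge(1-o(1))\sum_im_i\dim_{F_i}(p_k\sA_i)\log|\Lambda_i|-1
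\ge\left(\frac{1-2\epsilon}{1+\epsilon}\,\omega(p_k)-o(1)\right)
\frac{\log P}2 .
\]
Random codes with these input distributions achieve these rates
simultaneously, with interference treated as noise. Let $\epsilon\to0$.
\end{IEEEproof}

\begin{corollary}\label{cor:any}
Consider any channel whose cross gains lie in a field $F\subset\R$. If
(\ref{eq:crit}) holds for all $k$ and all $F$-rational $T$, then
$\dof\ge d^\star$.
\end{corollary}
\begin{IEEEproof}
Apply Lemma \ref{lem:scheme} to the algebra of all matrices over $F$, with
the weight for which $\omega(e)=\frac N{M+N}\operatorname{rank}e$.
\end{IEEEproof}

\subsection{Proof of Sufficiency}\label{sec:suff}
Assume (\ref{eq:wcrit}), and let $\sA$ be the cross algebra. By Lemma
\ref{lem:alg}, exactly one factor $\sA_i$, with $i=i(\alpha)$, acts
nontrivially on the block $\sX^\alpha$. Its primitive idempotents are
conjugate, so every idempotent $e\in\sA$ satisfies
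\[
\frac{\dim e\sX^\alpha}{\dim\sX^\alpha}
=\frac{\dim_{F_i}e\sA_i}{\dim_{F_i}\sA_i}.
\]
Choose
$w_i=\sum_{\alpha:\,i(\alpha)=i}\delta_\alpha\dim\sX^\alpha/\dim_{F_i}\sA_i$.
The subspace $e\sX$ is definable, and $\omega(e)=\dim_\delta e\sX$. Lemma
\ref{lem:scheme} therefore achieves $\dim_\delta V=d^\star$ DoF.

It remains to prove the last assertion of Theorem \ref{thm:stable}. For a
stable channel $\sA$ is simple. Its primitive idempotents have a common
rank $\iota$, which we call the \emph{index}. Every element of $\sA$ has
the same image as an idempotent of $\sA$, so its rank is divisible by
$\iota$. In particular $\iota$ divides $M$ and $N$.

Suppose that $\iota=1$, as is the case when $g=1$. Split the $p_j$ and
$q_k$ into primitive idempotents, and complete these to a system of matrix
units in $\sA$. This gives bases of the node spaces in which $\sA$ is the
full matrix algebra over a subfield $F$ of $\R$. The cross gains then lie
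in $F$.

Now suppose that they lie in a field $F'$ in some bases. In those bases
all elements of $\sA$ have entries in $F'$. Looking at scalar matrices
gives $F\subset F'$. If $F'=F$, comparing dimensions over $F$ shows that
$\sA$ is again the full matrix algebra. Every $F$-rational subspace of
$\sX$ is then the image of an element of $\sA$, and so is definable. This
completes the proofs of Theorems \ref{thm:stable} and \ref{thm:poly}.

\section{The Exceptional Set}\label{sec:exc}
We now prove Theorem \ref{thm:exc}. Write $\mu=\min(M,N)$.

\subsection{Generic Stability and Rational Channels}
We use a dimension count of the kind in \cite{Sch}. Suppose that the cross
channel is not absolutely stable. Then there are complex subspaces $U_j$
and $U_k'$, of dimensions $Mx_j$ and $Ny_k$, with
$\xH^{[kj]}U_j\subset U_k'$ for $k\ne j$. The averages of the $x_j$ and of
the $y_k$ satisfy $\bar y\le\bar x$ and $0<\bar x<1$.

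For fixed dimensions, such cross channels form a closed algebraic set
defined over $\Q$, because Grassmannians are projective. Fixed subspaces
impose $MN\sum_{k\ne j}x_j(1-y_k)$ independent linear conditions.
Subtracting the dimensions of the Grassmannians, we find that the
codimension is at least
\[
K^2MN\bar x(1-\bar y)-\sum_k\psi(x_k,y_k),
\]
where $\psi(x,y)=MNx(1-y)+M^2x(1-x)+N^2y(1-y)$. The function $\psi$ is
concave, and $\psi(\bar x,\bar y)\le(MN+M^2+N^2)\bar x(1-\bar y)$. So the
codimension is at least
\[
K\bigl((K-1)MN-M^2-N^2\bigr)\bar x(1-\bar y)
\ge\frac{(K-1)MN-M^2-N^2}{2M}>0 .
\]
Here we used $\bar x(1-\bar y)\ge\bar x(1-\bar x)\ge1/(2KM)$. This proves
part 1.

Now let all gains be rational and the cross channel absolutely stable.
Then $\sA$ consists of rational matrices and spans $\End(\sX)$, so it
contains every rational matrix. Hence $T=\ker\Phi_k$ is definable, and it
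violates (\ref{eq:crit}). This proves part 2.

\subsection{A Divisibility Property}
The regularity lemma of Ivanyos, Qiao and Subrahmanyam \cite{IQS} states
the following. For fixed real matrices $B_i$, the maximum rank of
$\sum_iB_i\otimes Y_i$ over $g\times g$ matrices $Y_i$ is divisible by
$g$. The maximum is unchanged if we require $Y_0=I$, since a generic $Y_0$
can be divided out.

Cut the cross matrices into $g\times g$ blocks $Y_i$, $i\ge1$. The
coefficient matrix of an admissible system then has exactly this form,
even if we allow real scalars in place of integers. The dimension of a
projection of the solution set is the nullity of this matrix minus the
nullity of its restriction to the other unknowns. We conclude:
\begin{itemize}
\item[(D)] A fixed system, with real scalars allowed, defines a subspace
of dimension divisible by $g$ for all cross channels outside a proper
algebraic set. If the scalars are integers, this set is defined over $\Q$.
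\end{itemize}

\subsection{Upper Bound on the Dimension}
By Corollary \ref{cor:any}, for each channel in $\sE$ there is a subspace
$T\subset V_k\times W_k$ that violates (\ref{eq:crit}) and is rational
over the field generated by the cross gains. It has a basis whose entries
are integer polynomials in the cross gains. Put
\[
t=\dim T,\qquad s=\dim\Phi_k(T),\qquad a=t-s,\qquad b=N-s .
\]
There are countably many choices of $k$, $s$ and the polynomials. Each
choice describes a semialgebraic set of channels.

The map $\xH^{[kk]}\mapsto\ker\Phi_k$ is a chart of the Grassmannian of
$M$-planes in $\R^{M+N}$. The planes that meet $T$ in dimension $a$ have
codimension $a(N-t+a)=ab$. The inequality $s(M+N)<tN$ gives $a,b\ge1$ and
$aN+bM>MN$. Hence $a+b>\mu$, and
\begin{equation}\label{eq:ab}
ab\ge a+b-1\ge\mu .
\end{equation}
Thus each of our semialgebraic sets has codimension at least $\mu$ in the
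fiber over each cross channel. So $\sE$ has Hausdorff codimension at least
$\mu$.

Let $g>1$. The cross channels with algebraically dependent gains lie in
countably many hypersurfaces. The part of $\sE$ above them therefore has
codimension at least $\mu+1$. All other cross channels are stable, so by
Theorem \ref{thm:stable} we may take $T$ definable. By (D), $g$ divides
$t-N=a-b$. If $ab=\mu$, then (\ref{eq:ab}) forces $\{a,b\}=\{1,\mu\}$. Then
$g$ would divide both $\mu$ and $\mu-1$, which is impossible. So the
codimension is at least $\mu+1$ here too.

\subsection{Lower Bound on the Dimension}
Consider a stable cross channel of index $1$. By Section \ref{sec:suff},
there are a definable line $\ell\subset V_1$ and a definable hyperplane
$\Pi\subset W_1$. If $\xH^{[11]}\ell=0$, then $T=\ell\times0$ violates
(\ref{eq:crit}). If $\xH^{[11]}V_1\subset\Pi$, then $T=V_1\times\Pi$
violates it. These are $N$ and $M$ linear conditions, respectively. So the
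fiber of $\sE$ contains a linear space of codimension $\mu$.

By Theorem \ref{thm:stable}, the part of $\sE$ with stable cross channel
is a countable union of semialgebraic sets, one for each $k$ and each
defining system. Suppose that we have a manifold, of codimension $c$, of
stable cross channels of index $1$. By countability, one of these sets has
fibers of codimension at most $\mu$ over a semialgebraic set of
codimension at most $c$. Hence $\sE$ has codimension at most $\mu+c$. For
$g=1$ we can take $c=0$, and we are done.

For $g>1$ we construct such a manifold with $c=1$. Take a cross channel
$\mathbf C_0$ with algebraically independent gains. Its cross algebra is a
$\Q$-space that spans $\End(\sX)$, so it is dense. It therefore contains a
matrix with a simple real eigenvalue. Apply Gaussian elimination, over the
field of rational functions in the gains, to the system that defines this
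matrix. For all $\mathbf C$ near $\mathbf C_0$, the same system defines a
matrix $B(\mathbf C)$ whose entries are rational functions of $\mathbf C$.
Its simple eigenvalue $\lambda(\mathbf C)$ is real analytic near
$\mathbf C_0$.

If $\lambda$ were a constant $\lambda_0$, then
$\ker(B(\mathbf C)-\lambda_0I)$ would be a line on an open set, contrary
to (D). So for some rational $r$, the level set $\lambda=r$ contains a
smooth hypersurface of stable cross channels. On it, $B(\mathbf C)-rI$
belongs to the cross algebra and has corank $1$. The index divides both
its rank and $\dim\sX$, so the index is $1$. This proves part 3.

\section{Conclusions}\label{sec:end}
We determined which constant MIMO interference channels attain
$KMN/(M+N)$ DoF when the cross links are stable, or polystable with full
rank. The answer depends only on how the direct links act on subspaces
definable from the cross links. It also gives the exact Hausdorff
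dimension of the exceptional set in the theorem of \cite{GMK} whenever
$(K-1)MN>M^2+N^2$. We have not obtained a criterion for general semistable
cross channels, or the value of the DoF on the exceptional set.

\appendices
\section{Proof of Lemma \ref{lem:hn}}\label{app:hn}
Write $f_t(E)=f(E)-t\dim E$, and let $v(t)$ be its supremum over subspaces
of $\Omega$. Let $m$ be the largest dimension in which the supremum is
$v(t)$. Choose $\eta>0$ such that $f_t<v(t)-2\eta$ in all larger
dimensions. If $E$ and $E'$ have dimension $m$ and $f_t>v(t)-\eta$ on
both, then
\[
f_t(E+E')\ge f_t(E)+f_t(E')-v(t)>v(t)-2\eta ,
\]
so $E=E'$. The supremum is therefore attained at a unique subspace
$\Omega(t)$ of dimension $m$. The same argument inside $E$ defines $E(t)$.

Suppose that a subspace $E'$ satisfies $f_t(E')\ge f_t(E'\cap\Omega(t))$.
By supermodularity, $E'+\Omega(t)$ is a maximizer, so
$E'\subset\Omega(t)$. This applies to every maximizer, to $E'=E(t)$, and
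to $E'=\Omega(t')$ with $t'>t$. All the claimed inclusions follow.

The function $v$ is a maximum of finitely many affine functions, one for
each dimension. It equals $f(\Omega)$ at $t=0$ and vanishes for large $t$.
Where it is differentiable, its slope is $-\dim\Omega(t)$. Integrating,
and doing the same inside $E$, gives (\ref{eq:hn}). Finally,
$\bigoplus_i\Omega_i(t)\subset\Omega(t)$. If
$f(\Omega)=\sum_if(\Omega_i)$, the dimensions of the two sides have the
same integral, so the two sides agree for almost all $t$.

\section{Proof of Lemma \ref{lem:alg}}\label{app:alg}
We use the following theorem; see \cite{IQS}. Let $\mathcal B$ be a linear
space of real square matrices such that
$\dim\operatorname{span}(\mathcal BE)\ge\dim E$ for every subspace $E$.
Then $\mathcal B\otimes\R^{n\times n}$ contains an invertible matrix for
some $n$.

Let $\mathcal B$ consist of the maps
$\sum_{k\ne j}\xH^{[kj]}\otimes B_{kj}$ from $V\otimes\R^N$ to
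$W\otimes\R^M$. Given $E$, let $U$ be the smallest product subspace with
$E\subset U\otimes\R^N$. Then $\mathcal BE$ spans
$(\bigoplus_kC_kU)\otimes\R^M$. By semistability, this space has dimension
at least $N\dim U\ge\dim E$. Hence there is an invertible map
\[
\Theta=\sum_{k\ne j}\xH^{[kj]}\otimes B_{kj}:\
V\otimes\R^{Nn}\to W\otimes\R^{Mn}.
\]
Its determinant is a nonzero polynomial in the $B_{kj}$, so these can be
taken to be integer matrices. Then $\Theta x=y$ is an admissible system,
and the components $W\to V$ of $\Theta^{-1}$ belong to $\sA$.

The blocks are $\sA$-invariant because definable graphs split over them.
Any $\sA$-invariant subspace has the form $U\oplus U'$, where $U$ is a
product subspace, $U'=\bigoplus_kU_k'$, and $C_kU\subset U_k'\subset W_k$.
The maps $\Theta$ and $\Theta^{-1}$ exchange $U\otimes\R^{Nn}$ and
$U'\otimes\R^{Mn}$, so $N\dim U=M\dim U'$. Thus $U$ is critical and
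$U_k'=C_kU$. The minimality of $V^\alpha$ now shows that each block is
irreducible. For an absolutely stable channel the same argument applies to
complex subspaces, and Burnside's theorem shows that $\sA$ spans
$\End(\sX)$.

The real span of $\sA$ acts faithfully and completely reducibly on $\sX$.
It is therefore semisimple, and its trace form is nondegenerate. So for
each nonzero $a\in\sA$ there is $b\in\sA$ such that $x=ba$ has nonzero
trace. In particular $x$ is not nilpotent. For large $m$ we have
$\sX=\operatorname{im}x^m\oplus\ker x^m$. Let $y$ be the inverse of $x$ on
the first summand and zero on the second. Its graph is definable, and $yx$
is a nonzero idempotent in $\sA a$. Thus every nonzero left ideal of $\sA$
contains a nonzero idempotent.

In a left ideal $\mathcal I$, choose an idempotent $e$ of maximum rank. If
$\mathcal I(1-e)\ne0$, this left ideal contains a nonzero idempotent $e'$,
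and $e'e=0$. Then $e+(1-e)e'$ is an idempotent of $\mathcal I$ with larger
trace, and hence larger rank. This is a contradiction, so
$\mathcal I=\sA e$. Therefore $\sA$ is a semisimple ring, that is, a
finite product of simple Artinian algebras.

Each factor consists of real matrices of a fixed size, so it satisfies a
polynomial identity. Kaplansky's theorem \cite{Rowen} states that a
primitive algebra with a polynomial identity has finite dimension over its
center. This completes the proof.

\begin{thebibliography}{99}
\bibitem{CJ} V.~R. Cadambe and S.~A. Jafar, ``Interference alignment and
degrees of freedom of the $K$-user interference channel,'' \emph{IEEE
Trans. Inf. Theory}, vol.~54, 2008.
\bibitem{MOMK} A.~S. Motahari, S.~Oveis Gharan, M.-A. Maddah-Ali, and
A.~K. Khandani, ``Real interference alignment: Exploiting the potential of
single antenna systems,'' arXiv:0908.2282.
\bibitem{EO} R.~H. Etkin and E.~Ordentlich, ``The degrees-of-freedom of
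the $K$-user Gaussian interference channel is discontinuous at rational
channel coefficients,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.
\bibitem{WSV} Y.~Wu, S.~Shamai, and S.~Verd\'u, ``Information dimension
and the degrees of freedom of the interference channel,'' \emph{IEEE
Trans. Inf. Theory}, vol.~61, 2015.
\bibitem{SBv} D.~Stotz and H.~B\"olcskei, ``Degrees of freedom in vector
interference channels,'' arXiv:1210.2259.
\bibitem{SBe} D.~Stotz and H.~B\"olcskei, ``Explicit and almost sure
conditions for $K/2$ degrees of freedom,'' arXiv:1404.7374.
\bibitem{Gul} R.~G\"ul, D.~Stotz, S.~A. Jafar, H.~B\"olcskei, and
S.~Shamai, ``Canonical conditions for $K/2$ degrees of freedom,''
arXiv:2006.02310.
\bibitem{GJ} T.~Gou and S.~A. Jafar, ``Degrees of freedom of the $K$ user
$M\times N$ MIMO interference channel,'' arXiv:0809.0099.
\bibitem{GMK} A.~Ghasemi, A.~S. Motahari, and A.~K. Khandani,
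``Interference alignment for the $K$-user MIMO interference channel,''
arXiv:0909.4604.
\bibitem{ZW} M.~Zamanighomi and Z.~Wang, ``Multiple-antenna interference
network with receive antenna joint processing and real interference
alignment,'' arXiv:1304.4567.
\bibitem{WGJ} C.~Wang, T.~Gou, and S.~A. Jafar, ``Subspace alignment
chains and the degrees of freedom of the three-user MIMO interference
channel,'' arXiv:1109.4350.
\bibitem{WSJ} C.~Wang, H.~Sun, and S.~A. Jafar, ``Genie chains: Exploring
outer bounds on the degrees of freedom of MIMO interference networks,''
arXiv:1404.2258.
\bibitem{LY} T.~Liu and C.~Yang, ``Genie tree and degrees of freedom of
the symmetric MIMO interfering broadcast channel,'' arXiv:1309.6727.
\bibitem{AJN} V.~Anantharam, V.~Jog, and C.~Nair, ``Unifying the
Brascamp--Lieb inequality and the entropy power inequality,'' \emph{IEEE
Trans. Inf. Theory}, vol.~68, 2022.
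\bibitem{BS} E.~Breuillard and N.~de Saxc\'e, ``A subspace theorem for
manifolds,'' arXiv:2101.04055.
\bibitem{ACZ} E.~Aras, T.~A. Courtade, and A.~Zhang, ``Equality cases in
the Anantharam--Jog--Nair inequality,'' arXiv:2206.11809.
\bibitem{GGMT} W.~T. Gowers, B.~Green, F.~Manners, and T.~Tao, ``On a
conjecture of Marton,'' \emph{Ann. of Math.}, vol.~201, 2025.
\bibitem{King} A.~D. King, ``Moduli of representations of finite
dimensional algebras,'' \emph{Quart. J. Math.}, vol.~45, 1994.
\bibitem{Prest} M.~Prest, \emph{Model Theory and Modules}. Cambridge
University Press, 1988.
\bibitem{ABRS} M.~Aka, E.~Breuillard, L.~Rosenzweig, and N.~de Saxc\'e,
``Diophantine approximation on matrices and Lie groups,''
arXiv:1603.03800.
\bibitem{Sch} A.~Schofield, ``General representations of quivers,''
\emph{Proc. London Math. Soc.}, vol.~65, 1992.
\bibitem{IQS} G.~Ivanyos, Y.~Qiao, and K.~V. Subrahmanyam, ``Constructive
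non-commutative rank computation is in deterministic polynomial time,''
\emph{Comput. Complexity}, vol.~27, 2018; arXiv:1512.03531.
\bibitem{Rowen} L.~H. Rowen, \emph{Polynomial Identities in Ring Theory}.
Academic Press, 1980.
\end{thebibliography}
\end{document}
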